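\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\Gamma}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\SL}{\operatorname{SL}_2(\mathbb Z)}

\begin{document}

\title[Primes in the denominators]{On the primes in the denominators of
noncongruence modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every algebraic curve over a number field is a modular curve
whose modular forms have unbounded denominators at exactly a prescribed
nonempty finite set of primes. In particular, inverting a single prime
removes every restriction that the unbounded denominators theorem places on
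the curve.
\end{abstract}

\maketitle

\section{Introduction}

By Belyi's theorem \cite{Bel79}, every algebraic curve over $\Qb$ is the
modular curve $X_\G$ of some finite index subgroup $\G$ of $\SL$. The group
$\G$ is usually noncongruence. Atkin and Swinnerton-Dyer \cite{ASD71}
observed that its modular forms then tend to have Fourier coefficients whose
denominators contain arbitrarily high powers of a few primes. This paper is
about which primes these can be.

All our subgroups have finite index and contain $-1$. Modular forms have even
weight, are holomorphic on the upper half plane $\HH$, and may have poles at
the cusps. We write $M_k(\G)$ for the space of weight $k$ forms without such
poles. Fourier expansions are always taken at $\infty$, and $q=e^{2\pi iz}$.
A series with algebraic coefficients is called \emph{$\ell$-bounded} if,
after multiplication by a power of the prime $\ell$, its coefficients are
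integral at all places above $\ell$. Let $S(\G)$ be the set of primes $\ell$
for which some modular form for $\G$ with algebraic coefficients is not
$\ell$-bounded.

The set $S(\G)$ is finite, and each such form is integral at almost all
primes (see \cite{ASD71,Sch85}). Chen \cite{Che18} bounds $S(\G)$ from above
in terms of the order of a finite group attached to $\G$. Primes belonging to
it have been identified in special families, for instance in
\cite{FM14,FF22,HY26}. The main general result is the unbounded denominators
theorem of Calegari, Dimitrov and Tang
\cite[Theorem 1.0.1 and Remark 6.3.1]{CDT25}. Together with
\cite[Theorem 3.52]{Shi71}, it says that
\begin{equation}\label{eq:cdt}
S(\G)=\emptyset\quad\text{if and only if}\quad\G\text{ is congruence.}
\end{equation}
Guo \cite{Guo26} has since shown that the denominators of a noncongruence
form with rational coefficients grow exponentially, at a rate bounded below
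in terms of the level.

Statement \eqref{eq:cdt} is a strong restriction on the curve. For example,
only finitely many curves of each genus arise from groups with
$S(\G)=\emptyset$ \cite{Tho80}. It leaves open the corresponding
$S$-integral problem.
\begin{quote}
\emph{Given a nonempty finite set $S$ of primes, which curves, and which
covering groups, arise from subgroups $\G$ with $S(\G)=S$?}
\end{quote}
The formulation is ours, and we know of no conjectured answer in print. The
standard examples, such as the Fermat curves, suggest that $S(\G)$ reflects
the bad reduction of $X_\G$, and that $S(\G)=\{p\}$ should lead to $p$-group
coverings. Our main results show that there is no restriction at all.

\begin{theorem}\label{thm:curves}
Let $X$ be a smooth projective geometrically connected curve over a number
field $K\subset\C$, let $P\in X(K)$, and let $S$ be a nonempty finite set of
primes. There are a subgroup $\G$ of $\G_0(4)$, in which $\infty$ has width
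one, and an isomorphism $X(\C)\cong X_\G$ sending $P$ to $\infty$, such that
$S(\G)=S$. Moreover, each $M_k(\G)$ has a basis in $\OO_K[1/S][[q]]$.
\end{theorem}

For instance, every elliptic curve over $\Q$, whatever its conductor, is
isomorphic to a modular curve whose spaces of modular forms all have bases
in $\Z[1/2][[q]]$.

\begin{theorem}\label{thm:groups}
Let $G$ be a finite group and $S$ a nonempty finite set of primes. There are
a genus $0$ subgroup $\G'$ of $\G_0(4)$ and a normal subgroup $\G$ of $\G'$
such that $\G'/\G\cong G$ and $S(\G)=S(\G')=S$.
\end{theorem}

The proof of \eqref{eq:cdt} in \cite{CDT25} goes through algebraic power
series with three branch points. For an integer $m\ge1$, let $\mathcal A_m$
be the ring of series in $\Z[[s]]$ which are algebraic over $\Q(s)$ and
unramified outside $s=0,\,1/(16m),\,\infty$. Under the substitution
$s=\lambda(2z)/16$, where $\lambda$ is Legendre's function, their theorem
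says that $\mathcal A_1$ consists of congruence modular functions. The next
result shows how completely this fails for every larger $m$.

\begin{theorem}\label{thm:sixteen}
If $m\ge2$, the field generated over $\Qb$ by $\mathcal A_m$ contains an
isomorphic copy of the function field of every curve over $\Qb$.
\end{theorem}

The proofs are elementary. They use the two families of maps introduced by
Belyi in \cite{Bel79,Bel02}, and Eisenstein's theorem on algebraic power
series. The point is that the inverse branch of a suitable Belyi polynomial
contracts $\ell$-adically, as strongly as we like, at any finite set of
primes outside $S$, while introducing denominators only at $S$.

Our results concern a single cusp, and we do not control the denominators at
the other cusps. For normal subgroups of congruence subgroups there is a real
restriction on $S(\G)$, which we record in Section \ref{sec:normal}. The
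appendix contains the form of Belyi's theorem that we need.

\section{Some genus 0 subgroups of $\G_0(4)$}\label{sec:zero}

Put
\[
t=\lambda(2z)=16q-128q^2+\cdots\in16q\,(1+q\Z[[q]]).
\]
The map $t:\HH\to\PP^1\setminus\{0,1,\infty\}$ is a universal covering with
group $\G_0(4)/\{\pm1\}$. The cusp $\infty$ has width one and corresponds to
$t=0$.

A \emph{Belyi function} on a curve $X$ is a nonconstant function which is
unramified outside the preimage of $\{0,1,\infty\}$. Let $F$ be a Belyi
function with a simple zero at $P$. Covering space theory gives a subgroup
$\G$ of $\G_0(4)$ and an isomorphism $X(\C)\cong X_\G$ under which $F$
becomes $t$. After conjugating $\G$ in $\G_0(4)$, the point $P$ becomes the
cusp $\infty$, which then has width one. We call $\G$ the \emph{group of}
$(X,P,F)$.

For an integer $b\ge3$, consider Belyi's polynomial
\[
R_b(x)=c_b\,x(1-x)^b,\qquad c_b=\frac{(b+1)^{b+1}}{b^b}.
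\]
Its finite critical points are $1$ and $1/(b+1)$, with values $0$ and $1$.
So $R_b$ is a Belyi function. It has a simple zero at $0$ and maps
$\{0,1,\infty\}$ into itself. Let $\G_b$ be the group of $(\PP^1,0,R_b)$.
The coordinate $x$ is a Hauptmodul for $\G_b$ and is holomorphic on $\HH$.
Its Fourier expansion $x_b(q)$ is the unique power series without constant
term satisfying
\begin{equation}\label{eq:xb}
x_b(1-x_b)^b=t/c_b .
\end{equation}
The compositional inverse $\Phi$ of $x(1-x)^b$ lies in $y+y^2\Z[[y]]$. Hence
\begin{equation}\label{eq:small}
x_b=\Phi(t/c_b)\in b^b\,q\,\Z[1/(b+1)][[q]].
\end{equation}

\begin{lemma}\label{lem:unbounded}
If a prime $p$ divides $b+1$, then $x_b$ is not $p$-bounded.
\end{lemma}

\begin{proof}
Suppose that $x_b$ lies in $\Lambda=\Z_p[[q]][1/(pq)]$. The right side of
\eqref{eq:xb} is a unit of $\Lambda$, so $1-x_b$ is a unit as well. Since $p$
and $q$ are prime elements of $\Z_p[[q]]$, we can write $1-x_b=p^iq^ju$ with
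$u\in\Z_p[[q]]^\times$. The series $1-x_b$ begins with $1$, so $i=j=0$.
Therefore the coefficient of $q$ in $x_b$, namely $16b^b/(b+1)^{b+1}$, lies
in $\Z_p$. This is false for odd $p$. It is also false for $p=2$, because
$2^6$ divides $(b+1)^{b+1}$ when $b+1\ge4$ is even.
\end{proof}

The next lemma passes from generators of the function field to all modular
forms.

\begin{lemma}\label{lem:generators}
Let $\G$ be a subgroup in which $\infty$ has width one, and let $S$ be a
finite set of primes. Suppose that the field of modular functions for $\G$ is
generated over $\C$ by series $f_1,\dots,f_r\in\OO_K[1/S][[q]]$, where $K$ is
a number field. Then every modular form for $\G$ with algebraic coefficients
has a nonzero integer multiple whose coefficients are integral outside $S$.
In particular, $S(\G)\subset S$.
\end{lemma}

\begin{proof}
Let $f$ be such a form, of weight $k$. The modular function
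$h=f\cdot(E_4/E_6)^{k/2}$ has algebraic coefficients, and $hB=A$ for some
$A,B\in\C[f_1,\dots,f_r]$ with $B\ne0$. Choose a $\Qb$-linear map $\C\to\Qb$
which does not kill all the coefficients of $B$, and apply it coefficientwise
to this identity. This shows that we may take $A,B\in\Qb[f_1,\dots,f_r]$.

The modular function $f^{12}/\Delta^k$ is holomorphic on $\HH$, so it
satisfies a monic equation over $\C[j]$. Applying a $\Qb$-linear map
$\C\to\Qb$ which fixes $1$, we obtain a monic equation over $\Qb[j]$.

Enlarge $K$ so that it contains the finitely many constants in these two
relations, and put
\[
\Lambda=\OO_K[1/S][[q]][1/q]\otimes_\Z\Q .
\]
This ring contains $E_4$, $E_6$, $\Delta^{\pm1}$, $j$ and the $f_i$. Thus $f$
lies in the fraction field of $\Lambda$ and is integral over $\Lambda$. A
power series ring over a Dedekind domain is integrally closed, and so are its
localizations. Hence $f\in\Lambda$.
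\end{proof}

By \eqref{eq:small} and the two lemmas, $S(\G_b)$ is exactly the set of prime
divisors of $b+1$. For example,
\[
x_3=\frac{27}{16}\,q-\frac{1269}{256}\,q^2+\cdots\in27q\,\Z[1/2][[q]].
\]
The factor $27$ absorbs the denominators of the binomial series for a cube
root, so that
\[
(1-x_3)^{1/3}=1-\frac9{16}\,q+\frac{171}{128}\,q^2+\cdots\in\Z[1/2][[q]].
\]
This is a cyclic cubic covering with no $3$ in its denominators. We now do
the same for an arbitrary covering.

\section{Arbitrary curves and covering groups}\label{sec:general}

We use Eisenstein's theorem in the following form (see \cite{DvdP92}). If
$K$ is a number field and $H\in K[[y]]$ is algebraic over $K(y)$, then there
is a positive integer $M$ such that
\begin{equation}\label{eq:eis}
M\cdot H(My)\in\OO_K[[y]].
\end{equation}

\begin{prop}\label{prop:main}
Let $X$, $K$, $P$ and $S$ be as in Theorem \ref{thm:curves}, and let
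$\beta\in K(X)$ be a Belyi function with a simple zero at $P$. There is an
integer $b\ge3$ such that the group $\G$ of $(X,P,R_b\circ\beta)$ has the
following properties.
\begin{enumerate}
\item $\G\subset\G_b$ and $S(\G)=S(\G_b)=S$.
\item $K(X)$ is generated over $K$ by two functions whose Fourier expansions
$f_1,f_2$ lie in $\OO_K[1/S][[q]]$.
\item If $S=\{p\}$, then $f_1(p^nq)$ and $f_2(p^nq)$ lie in $\OO_K[[q]]$ for
all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $g$ with $K(X)=K(\beta,g)$. After multiplying $g$ by a power of
$\beta$, we may assume that it is regular at $P$. Since $\beta$ is a local
parameter at the $K$-rational point $P$, we have $g=H(\beta)$ there for an
algebraic series $H\in K[[y]]$. Choose $M$ as in \eqref{eq:eis}, and let $M'$
be its largest divisor prime to $S$.

Let $N$ be the product of the primes in $S$. Choose $e\ge2$ with
$N^e\equiv1\pmod{M'}$, and put
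\[
b=N^e-1 .
\]
Then $b\ge3$, the prime divisors of $b+1$ are exactly those in $S$, and $M'$
divides $b$. As $M/M'$ is a unit of $\Z[1/S]$, formula \eqref{eq:small} gives
\begin{equation}\label{eq:inside}
x_b\in Mq\,\Z[1/S][[q]].
\end{equation}

Since $R_b$ maps $\{0,1,\infty\}$ into itself, $R_b\circ\beta$ is a Belyi
function. It has a simple zero at $P$, so its group $\G$ is defined. The
Fourier expansion of $\beta$ has no constant term and satisfies
\eqref{eq:xb}, so it equals $x_b$. In particular, $\G\subset\G_b$. The
generators $\beta$ and $Mg$ of $K(X)$ have the expansions
\[
f_1=x_b,\qquad f_2=M\cdot H(x_b).
\]
Both lie in $\OO_K[1/S][[q]]$, by \eqref{eq:eis} and \eqref{eq:inside}. This
proves (2). Lemmas \ref{lem:unbounded} and \ref{lem:generators} now give
$S\subset S(\G_b)\subset S(\G)\subset S$, which proves (1).

If $S=\{p\}$, then $b+1$ and $M/M'$ are powers of $p$. So for large $n$ the
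series $t(p^nq)/c_b$ lies in $Mq\Z[[q]]$. By \eqref{eq:small} the same holds
for $x_b(p^nq)$, and (3) follows from \eqref{eq:eis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Proposition \ref{prop:belyi} in the appendix provides a Belyi function
$\beta\in K(X)$ with a simple zero at $P$. The group $\G$ of Proposition
\ref{prop:main} then satisfies $S(\G)=S$.

Let $\theta=\sum_{n\in\Z}q^{n^2}$. The weight $2$ form $\theta^4$ for
$\G_0(4)$ has a single simple zero, at the cusp $t=\infty$. So for even $k$
we have
\[
M_k(\G)=\theta^{2k}\cdot L\bigl(\tfrac k2D\bigr),
\]
where $D$ is the polar divisor of $R_b\circ\beta$ and $L$ denotes the
Riemann--Roch space. The divisor $D$ is defined over $K$, so this
Riemann--Roch space has a basis in $K(X)$. By Proposition \ref{prop:main}(2),
$M_k(\G)$ therefore has a basis with coefficients in $K$. By Lemma
\ref{lem:generators}, suitable multiples of the basis elements lie in
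$\OO_K[1/S][[q]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
By the Riemann existence theorem there is a connected Galois covering
$\pi:X\to\PP^1$ over $\Qb$ with group $G$ which is unbranched over $0$.
Choose $P\in\pi^{-1}(0)$ and a number field $K$ over which $X$, $\pi$ and $P$
are defined. By Proposition \ref{prop:belyi} there is a Belyi function
$\beta_0\in K(x)$ which has a simple zero at $0$ and maps the branch points
of $\pi$ into $\{0,1,\infty\}$. Then $\beta=\beta_0\circ\pi$ is a Belyi
function with a simple zero at $P$.

Take $b$ and $\G$ from Proposition \ref{prop:main}, and let $\G'$ be the
group of $(\PP^1,0,R_b\circ\beta_0)$. Then $\G\subset\G'\subset\G_b$, and the
covering $X_\G\to X_{\G'}$ is $\pi$. Hence $\G'$ has genus $0$, and $\G$ is
normal in $\G'$ with quotient $G$. Finally,
$S=S(\G_b)\subset S(\G')\subset S(\G)=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sixteen}]
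Let $X$ be a curve over $\Qb$, and choose a number field $K$ over which it is
defined and has a point. Let $p$ be a prime divisor of $m$. Apply
Propositions \ref{prop:belyi} and \ref{prop:main} with $S=\{p\}$, and fix
$n\ge1$ as in part (3) of the latter. Put $h_i=f_i(q^n)$ for $i=1,2$. Then
$\Qb(h_1,h_2)\cong\Qb(X)$, and
\[
h_i=f_i\bigl(p^n(q/p)^n\bigr)\in\OO_K[[q/p]].
\]

Put $s=t/(16m)$. Inverting the series $t/16\in q+q^2\Z[[q]]$ gives
$q\in ms\,\Z[[s]]$, so $h_i\in\OO_K[[s]]$. Each $h_i$ is obtained from a
modular function by the substitution $z\mapsto nz$, so it is modular for a
finite index subgroup. Thus it is algebraic over $\Q(s)$ and unramified
outside $s=0,\,1/(16m),\,\infty$.

These two properties are preserved under conjugation of the coefficients and
under linear combinations. Hence the coefficientwise trace
$\operatorname{Tr}_{K/\Q}(\omega h_i)$ lies in $\mathcal A_m$ for every
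$\omega\in\OO_K$. As the trace form is nondegenerate, $h_i$ is a $K$-linear
combination of such traces. So $\Qb(h_1,h_2)$ is contained in the field
generated over $\Qb$ by $\mathcal A_m$.
\end{proof}

\section{Normal subgroups of congruence subgroups}\label{sec:normal}

The group $\G'$ in Theorem \ref{thm:groups} is noncongruence. Over a
congruence base the covering group and the set $S(\G)$ do constrain each
other. Part (1) below is the familiar tameness argument (compare
\cite{Che18}), and part (2) follows from it and \eqref{eq:cdt}.

\begin{prop}\label{prop:normal}
Let $\G$ be a normal subgroup of a congruence subgroup $\G^c$, and put
$G=\G^c/\G$.
\begin{enumerate}
\item Every prime in $S(\G)$ divides $|G|$.
\item If $\G^c$ is the smallest congruence subgroup containing $\G$, then $G$
is generated by its Sylow $p$-subgroups with $p\in S(\G)$. In particular, if
$G$ is also nilpotent, then $S(\G)$ is the set of all prime divisors of
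$|G|$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\ell$ be a prime not dividing $n=|G|$. Choose a number field $K$
over which the covering $X_\G\to X_{\G^c}$, the action of $G$ and the Fourier
expansions at $\infty$ are defined. Let $A^c\subset A$ be the coordinate
rings over $K$ of the two curves with the points above $j=0,1728,\infty$
removed. Then $A$ is a finite \'etale Galois extension of $A^c$ with group
$G$.

Fix a place of $K$ above $\ell$. Let $\OO$ be the ring of integers of the
completed maximal unramified extension of the completion of $K$ there, with
uniformizer $\varpi$. Let $w$ be the root of $q$ which is a local parameter
at $\infty$ for $\G^c$. Since $\G^c$ is congruence, Fourier expansion maps
$A^c$ into $\Lambda=\OO[[w]][1/(\varpi w)]$.

The $G$-covering $A\otimes_{A^c}\Lambda$ of $\Lambda$ has degree prime to
$\ell$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, it splits completely
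after adjoining $\varpi^{1/n}$ and $w^{1/n}$. So the expansions of all
elements of $A$ lie in $\Lambda[\varpi^{1/n},w^{1/n}]$ and are bounded at
the chosen place. A form of weight $k$ with algebraic coefficients is
$(E_6/E_4)^{k/2}$ times an element of $A\otimes_K\Qb$. Hence
$\ell\notin S(\G)$.

(2) Let $G_1$ be the normal subgroup generated by these Sylow subgroups, and
let $\G_1$ be its preimage in $\G^c$. A prime in $S(\G_1)$ lies in $S(\G)$,
and it divides $|G/G_1|$ by (1). There is no such prime. By \eqref{eq:cdt}
the group $\G_1$ is congruence, so $G_1=G$.
\end{proof}

We do not know whether every pair $(G,S)$ satisfying these two conditions
occurs.

\section{Appendix}

Here we prove Belyi's theorem with a prescribed simple zero. The argument is
a small variation on \cite{Bel79,Bel02}, and we make no claim of novelty for
it. For another refinement with conditions at prescribed points, see
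\cite{Moc04}.

\begin{prop}\label{prop:belyi}
Let $X$ be a smooth projective geometrically connected curve over a number
field $K$, let $P\in X(K)$, and let $Z\subset X(\Qb)$ be finite. There is a
Belyi function $\beta\in K(X)$ with a simple zero at $P$ such that
$\beta(Z)\subset\{0,1,\infty\}$.
\end{prop}

\begin{proof}
Start with any $f\in K(X)$ having a simple zero at $P$. Let
$\Sigma\subset\PP^1(\Qb)$ be a finite set, stable under
$\operatorname{Gal}(\Qb/\Q)$, which contains $f(Z)$ and the critical values
of $f$. We shall repeatedly compose $f$ with a map in $\Q(x)$ having a simple
zero at $0$. Each time we replace $\Sigma$ by the union of its image and the
critical values of that map. For $r\in\Q$, the M\"obius transformation
\[
\mu_r(x)=\frac{x}{1+rx}
\]
is such a map. It adds $r$ to $1/x$ and preserves degrees over $\Q$.

\emph{Step 1.} Suppose that the largest degree over $\Q$ of a point of
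$\Sigma$ is $d>1$. Choose $\alpha\in\Sigma$ of degree $d$, with conjugates
$\alpha_1,\dots,\alpha_d$. After applying a suitable $\mu_r$, we may assume
that $\sum1/\alpha_i\ne0$. The minimal polynomial $F$ of $\alpha$ then
satisfies
\[
F'(0)=-F(0)\sum_{i=1}^d\frac1{\alpha_i}\ne0 .
\]
So $F(x)-F(0)$ has a simple zero at $0$, and we compose with it. This map
sends $\alpha$ to a rational number and does not increase the degree of any
point. Its critical values have degree at most $d-1$. Thus the number of
points of degree $d$ in $\Sigma$ decreases. After finitely many repetitions,
$\Sigma\subset\PP^1(\Q)$.

\emph{Step 2.} For large $r$, the map $\mu_r$ sends every nonzero point of
$\Sigma$ to a positive rational number. After applying it and multiplying by
a common denominator, we have $\Sigma\subset\{0,1,\dots,n\}$ for some
$n\ge1$. Put
\[
B(x)=\prod_{i=0}^n(x-i)^{(-1)^i\binom ni}.
\]
This function has a simple zero at $0$ and maps $\{0,1,\dots,n\}$ into
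$\{0,\infty\}$. The exponents add up to $0$, so $B(\infty)=1$. By partial
fractions,
\[
\frac{B'(x)}{B(x)}=\sum_{i=0}^n\frac{(-1)^i\binom ni}{x-i}
=\frac{(-1)^n\,n!}{x(x-1)\cdots(x-n)} .
\]
Hence $B$ has no critical point outside $\{0,1,\dots,n,\infty\}$. Composing
with $B$ gives the required function $\beta$.
\end{proof}

\end{document}
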